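\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{example}[theo]{Example}
\newtheorem{remark}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\E}[1]{\mathbb{E}\left\{#1\right\}}
\newcommand{\pk}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\ve}{\varepsilon}
\newcommand{\td}{\,\mathrm{d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Exact Lower Tail of the Arcsine Law for the Brownian Sheet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} The time that a Brownian motion spends above zero has the arcsine distribution. No formula is known for the law of the area on which the Brownian sheet is positive, and the available bounds for its lower tail do not match even on the logarithmic scale. We determine this tail up to a factor $1+o(1)$. We also obtain the asymptotics of the moments and an exponential limit law for the area conditioned to be small. For sheets with any number of parameters we find the first two terms of the logarithmic asymptotics. Examples include the Kiefer process and the Brownian pillow.

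\section{Occupation Time of the Brownian Sheet}

For a standard Brownian motion $B$, L\'evy's arcsine law \cite{Levy} gives
\begin{equation}\label{levy}
\pk{\int_0^1\ind(B(t)>0)\td t\le\ve}=\frac2\pi\arcsin\sqrt\ve\sim\frac2\pi\sqrt\ve,\qquad\ve\downarrow0,
\end{equation}
where $\ind(\cdot)$ denotes an indicator. The two-parameter counterpart of $B$ is the Brownian sheet $X$, the continuous centered Gaussian field with covariance $(s_1\wedge t_1)(s_2\wedge t_2)$. Put
\[
\Upsilon=\int_{[0,1]^2}\ind(X(t)>0)\td t,\qquad\psi(\ve)=\pk{\Upsilon\le\ve}.
\]
The problem of finding the law of $\Upsilon$ goes back to Pyke \cite{Pyke} and is unsolved. Khoshnevisan and Pemantle \cite{KP} showed that its lower tail is much thinner than \eqref{levy}: the order of $-\ln\psi(\ve)$ is $\ln^2(1/\ve)$ up to an iterated-logarithm factor; see also the survey \cite{Kh}. To our knowledge this gap has not been closed. Our aim is the exact asymptotics of $\psi(\ve)$ as $\ve\downarrow0$.

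We first pass to a stationary field. For $s\in\R^d$ write $|s|=\max_i|s_i|$ and $\|s\|=\sum_i|s_i|$. Let $U$ be the Ornstein--Uhlenbeck sheet on $\R^d$, the continuous centered Gaussian field with covariance $\rho(s-t)$, where $\rho(s)=e^{-\|s\|/2}$. For $d=2$ the substitution $t_i=e^{-s_i}$ shows that $\Upsilon$ has the law of
\[
\int_{[0,\infty)^2}e^{-s_1-s_2}\,\ind(U(s)>0)\td s.
\]
For bounded $A\subset\R^d$ and $\ell\in\R$ define
\[
F(A)=-\ln\pk{U\le0\text{ on }A},\qquad\Lambda(\ell)=-\ln\E{\exp(-e^\ell\Upsilon)}.
\]
Let $\Pi$ be a Poisson process on $[0,\infty)^2$ with intensity $e^{\ell-s_1-s_2}$, independent of $U$. Conditioning the event $\{U\le0\text{ on }\Pi\}$ once on $U$ and once on $\Pi$, we get
\begin{equation}\label{poisson}
e^{-\Lambda(\ell)}=\E{e^{-F(\Pi)}}.
\end{equation}
The set $\Pi$ is very dense below the line $s_1+s_2=\ell$ and very sparse above it. The next result shows that $F$ depends on a set in an almost local way. Hence the randomness in \eqref{poisson} matters only near that line. We call the cubes $Q_z=z+[0,1)^d$, $z\in\Z^d$, cells.

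\begin{prop}\label{prop}
There are $c,C>0$, depending only on $d$, such that the following holds for all bounded $A\subset\R^d$, all $z,z'\in\Z^d$ and all $S\subset Q_z$, $S'\subset Q_{z'}$.\\
i) We have $0\le F(A\cup S)-F(A)\le C$.\\
ii) If $S_0\subset S$ is finite and each point of $S$ is within distance $r\in(0,1]$ of $S_0$, then
\[
F(A\cup S)-F(A\cup S_0)\le Cr^{1/6}.
\]
iii) We have
\[
|F(A\cup S\cup S')-F(A\cup S)-F(A\cup S')+F(A)|\le Ce^{-c|z-z'|}.
\]
\end{prop}

Our main result, Theorem \ref{main} below, gives $\psi(\ve)$ up to a factor $1+o(1)$. Its leading term is governed by the persistence exponent
\begin{equation}\label{theta}
\theta_d=\lim_{n\to\infty}n^{-d}F([0,n]^d)\in(0,\infty).
\end{equation}
In particular $-\ln\psi(\ve)\sim\frac12\theta_2\ln^2(1/\ve)$. An iterated logarithm does occur, but only in the second term.

Related work concerns the event that the supremum of the sheet is small. Cs\'aki, Khoshnevisan and Shi \cite{CKS} bounded its probability, Li and Shao \cite{LS} found the correct logarithmic order, and Molchan \cite{Mol} proved that the corresponding exponent exists. Identity \eqref{poisson} is a Poissonized form of the link between occupation times and persistence at randomly sampled points. Aurzada, D\"oring and Pitters \cite{ADP} used this link to identify occupation laws of other processes.

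Section 2 states the main result and the conditional limit law. Section 3 treats more parameters and tied-down fields. Section 4 contains the proofs.

\section{Main result}

In this section $d=2$ and $\theta=\theta_2$. We shall see that the limits
\begin{equation}\label{consts}
\sigma=\lim_{\ell\to\infty}\frac{\Lambda(\ell)-\theta\ell^2/2}{\ell},\qquad
\omega=\lim_{\ell\to\infty}\bigl(\Lambda(\ell)-\theta\ell^2/2-\sigma\ell\bigr)
\end{equation}
exist and are finite. Set
\[
\gamma=\sigma+\theta\ln\theta-\theta,\qquad
\mathcal K=(2\pi\theta)^{-1/2}\,\theta^{-\sigma}\exp\Bigl(-\omega-\frac\theta2\ln^2\theta\Bigr).
\]

\begin{theo}\label{main}
i) Let $L=\ln(1/\ve)$ and $T=L/\ve$. Then, as $\ve\downarrow0$,
\[
\psi(\ve)\sim\mathcal K\,L^{-\theta-1/2}\,T^{-\gamma}\exp\Bigl(-\frac\theta2\ln^2T\Bigr).
\]
ii) As $n\to\infty$,
\[
\E{\Upsilon^n}\sim e^{-\omega}\,n^{-\sigma}\exp\Bigl(-\frac\theta2\ln^2n\Bigr).
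\]
\end{theo}

\begin{remark}
i) Since $1-\Upsilon$ and $\Upsilon$ have the same law, part i) also describes $\pk{\Upsilon\ge1-\ve}$. The moment in part ii) is the probability that the sheet is positive at $n$ independent uniform points of the square.\\
ii) The constants $\theta,\sigma,\omega$ are defined by the limits \eqref{theta} and \eqref{consts}. We have no closed form for them, nor for the full law of $\Upsilon$.
\end{remark}

Given that $\Upsilon\le\ve$, the area uses almost all of its allowance, and the unused part is asymptotically exponential.

\begin{theo}\label{cond}
For every $x\ge0$,
\[
\lim_{\ve\downarrow0}\pk{\ln(1/\ve)\,(1-\Upsilon/\ve)\ge x\,\big|\,\Upsilon\le\ve}=e^{-\theta x}.
\]
\end{theo}

For Brownian motion, by contrast, \eqref{levy} shows that the occupation time divided by $\ve$ has a non-degenerate conditional limit.

\section{Multiparameter and tied-down sheets}\label{multi}

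Fix integers $d\ge1$ and $0\le m\le d$. Let $X$ now be the continuous centered Gaussian field on $[0,1]^d$ with covariance
\[
\prod_{i\le m}(s_i\wedge t_i-s_it_i)\prod_{i>m}(s_i\wedge t_i).
\]
Let $\Upsilon$ be the volume of $\{t\in[0,1]^d:X(t)>0\}$, and define $\psi$ and $\Lambda$ as before.

\begin{theo}\label{general}
With $L=\ln(1/\ve)$ we have, as $\ve\downarrow0$,
\[
-\ln\psi(\ve)=\frac{2^m\theta_d}{d!}\bigl(L+(d-1)\ln L\bigr)^d+O(L^{d-1}).
\]
\end{theo}

\begin{example}
For $d=1$ and $m=0$, comparison with \eqref{levy} gives $\theta_1=1/2$. For $d=m=1$ the theorem then says that $\psi(\ve)$ is of order $\ve$. This agrees with the uniform law of the occupation time of the Brownian bridge.
\end{example}

\begin{example}
For $d=2$, the cases $m=1$ and $m=2$ are the Kiefer process and the Brownian pillow. For them
\[
-\ln\psi(\ve)=2^{m-1}\theta_2\,(L^2+2L\ln L)+O(L).
\]
\end{example}

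\section{Proofs}

The letters $c,C$ denote positive constants that may change from line to line. Unless stated otherwise, they depend only on $d$.

In the setting of Section \ref{multi}, substitute $t_i=1/(1+e^{s_i})$ for $i\le m$ and $t_i=e^{-s_i}$ for $i>m$. The standardized field $X$ becomes $U$. We may therefore assume that
\[
\Upsilon=\int_Gw(s)\,\ind(U(s)>0)\td s,\qquad G=\R^m\times[0,\infty)^{d-m},
\]
where the Jacobian $w$ satisfies $4^{-m}e^{-\|s\|}\le w(s)\le e^{-\|s\|}$. Identity \eqref{poisson} holds with $\Pi$ of intensity $e^\ell w$ on $G$. Note that $\Pi$ is a.s.\ finite.

The Fourier transform of $\rho$ is $f(\xi)=\prod_i(1/4+\xi_i^2)^{-1}$. In particular, the covariance matrix of $U$ on any finite set is invertible. Since $\rho\ge0$, Slepian's inequality \cite{Slepian} gives
\begin{equation}\label{slepian}
F(A\cup A')\le F(A)+F(A').
\end{equation}
By continuity of $U$, the function $F$ is finite on small cubes, and hence by \eqref{slepian} on all bounded sets. Put $p_0=\exp(-F([-1,2]^d))>0$. We write $\PP_A$ and $\EE_A$ for probability and expectation given that $U\le0$ on $A$, and $M_S=\sup_SU$.

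\subsection{Proof of Proposition \ref{prop}}

Part i) follows from \eqref{slepian}. It can be written as
\begin{equation}\label{p0}
\PP_A\{M_S\le0\}\ge p_0,\qquad S\subset Q_z.
\end{equation}
If finite sets increase to a dense subset of a bounded set, the values of $F$ converge to its value on that set. Thus in ii) and iii) we may assume that all sets are finite and that $S,S'$ are non-empty. We need two estimates for the conditioned field which are uniform in $A$.

\begin{lem}\label{local}
Let $A$ and $S\subset Q_z$ be finite, let $\delta\in(0,1]$, and let $Y$ be a finite linear combination of values of $U$. Then
\begin{align}
\PP_A\{0<M_S\le\delta\}&\le C\delta,\label{anti}\\
\ln\EE_A\{e^Y\}&\le\frac12\Var Y+C\sum_{y\in\Z^d}\sup_{t\in Q_y}|\Cov(Y,U(t))|.\label{subg}
\end{align}
\end{lem}

\begin{proof}
For $h\in\R^A$ let $p(h)=\pk{U\le h\text{ on }A}$. This function is smooth and increasing, and it is log-concave by Pr\'ekopa's theorem \cite{Prekopa}. With $\kappa_t=\partial_t\ln p(0)\ge0$ we thus have
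\begin{equation}\label{tangent}
\ln p(h)\le\ln p(0)+\sum_{t\in A}\kappa_th(t).
\end{equation}
We claim that
\begin{equation}\label{force}
\sum_{t\in A\cap Q_y}\kappa_t\le C,\qquad y\in\Z^d.
\end{equation}
By stationarity take $y=0$. Fix a smooth $\phi\ge0$ which equals $1$ on $Q_0$ and vanishes outside $[-1,2]^d$. Let $\Gamma$ be the covariance matrix of $U$ on $A$, and regard $\phi$ also as a vector in $\R^A$. Fourier inversion and the Cauchy--Schwarz inequality give
\[
q:=\phi^\top\Gamma^{-1}\phi=\sup_{a\ne0}\frac{(a^\top\phi)^2}{a^\top\Gamma a}\le(2\pi)^{-d}\int\frac{|\hat\phi|^2}f\le C.
\]
By the Gaussian shift formula,
\[
e^{qx^2/2}p(x\phi)=\E{e^{-x\phi^\top\Gamma^{-1}U}\,\ind(U\le0\text{ on }A)},
\]
which is log-convex in $x\in\R$. Its logarithmic derivative at $0$ is at most its logarithmic increment over $[0,1]$, so
\[
\sum_t\kappa_t\phi(t)\le\frac q2+\ln\frac{p(\phi)}{p(0)}.
\]
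By \eqref{slepian}, $p(\phi)\le\pk{U\le0\text{ on }A\setminus[-1,2]^d}\le p(0)/p_0$. This proves \eqref{force}.

Apply \eqref{tangent} and \eqref{force} to the set $A\cup S$, with $h=\delta$ on $S$ and $h=0$ elsewhere. We get $\PP_A\{M_S\le\delta\}\le e^{C\delta}\,\PP_A\{M_S\le0\}$, which implies \eqref{anti}.

Finally, $\EE_A\{e^Y\}=e^{\Var Y/2}p(h)/p(0)$ with $h(t)=-\Cov(Y,U(t))$. Hence \eqref{subg} also follows from \eqref{tangent} and \eqref{force}.
\end{proof}

{\it Proof of ii).} For distinct $s,s'\in Q_z$ take $Y=\pm(U(s)-U(s'))/|s-s'|^{1/2}$. Then $\Var Y\le d$ and $|\Cov(Y,U(t))|\le C\rho(s-t)$. By \eqref{subg},
\[
\EE_{A\cup S_0}\{|U(s)-U(s')|^k\}\le C_k|s-s'|^{k/2},\qquad k\ge1.
\]
Let $N$ be the H\"older seminorm of order $1/3$ of $U$ on $Q_z$. Kolmogorov's continuity criterion gives $\EE_{A\cup S_0}\{N\}\le C$. Under $\PP_{A\cup S_0}$ we have $M_S\le Nr^{1/3}$. Markov's inequality and \eqref{anti} with $\delta=r^{1/6}$ now yield
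\[
\PP_{A\cup S_0}\{M_S>0\}\le C\delta+Cr^{1/3}/\delta\le Cr^{1/6}.
\]
The difference in ii) equals $-\ln\PP_{A\cup S_0}\{M_S\le0\}$, so the claim follows from \eqref{p0}.

{\it Proof of iii).} We combine the Helffer--Sj\"ostrand formula \cite{HS} with an exponential weight, as in Combes and Thomas \cite{CT}. The formula reads as follows. Let $\mu\propto e^{-W(x)}\td x$ be a probability measure on $\R^n$, where $W$ is smooth and uniformly convex, with bounded derivatives of all orders $\ge2$. For Lipschitz functions $g_1,g_2$,
\[
\Cov_\mu(g_1,g_2)=\int u^\top\nabla g_1\td\mu,
\]
where $u\in H^1(\mu)^n$ is the unique solution of
\begin{equation}\label{HS}
\int\Bigl(\sum_j\nabla u_j^\top\nabla v_j+v^\top(\nabla^2W)u\Bigr)\td\mu=\int v^\top\nabla g_2\td\mu\qquad\text{for all }v\in H^1(\mu)^n.
\end{equation}

By symmetry assume that $z_1-z_1'=|z-z'|$. Let $P=A\cup S\cup S'$ and let $\Gamma$ be the covariance matrix of $U$ on $P$. Put $D=\mathrm{diag}(e^{s_1/4})_{s\in P}$ and $\tilde\Gamma=D\Gamma D^{-1}$. The entries of $\tilde\Gamma$ are the values at $s-t$ of the function $\rho(s)e^{s_1/4}$, whose Fourier transform is
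\[
\tilde f(\xi)=\bigl(3/16+\xi_1^2+\mathrm i\xi_1/2\bigr)^{-1}\prod_{j\ge2}(1/4+\xi_j^2)^{-1}.
\]
Here $\Re\tilde f>0$, and the function
\[
|\tilde f|^2/\Re\tilde f=(3/16+\xi_1^2)^{-1}\prod_{j\ge2}(1/4+\xi_j^2)^{-1}
\]
is integrable. For $y\in\R^P$ write $y=\tilde\Gamma a$ and $\hat a(\xi)=\sum_ta_te^{-\mathrm i\xi\cdot t}$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{coercive}
\max_sy_s^2\le C\Bigl(\int|\hat a||\tilde f|\Bigr)^2\le C\int|\hat a|^2\,\Re\tilde f
=C\,a^\top\tilde\Gamma a=C\,y^\top\tilde\Gamma^{-1}y,
\end{equation}
with constants independent of $P$.

Fix a smooth convex function $\chi$ which vanishes on $(-\infty,0]$, is positive on $(0,\infty)$ and is affine on $[1,\infty)$. For $k\ge1$ take
\[
W(x)=\tfrac12x^\top\Gamma^{-1}x+k\sum_{t\in A}\chi(x_t),\qquad x\in\R^P.
\]
For $\delta\in(0,1]$ let $g(x)=\min(1,(1-x/\delta)_+)$, and put $g_1(x)=g(\max_Sx_s)$ and $g_2(x)=g(\max_{S'}x_s)$. In the $\ell^1$ norm we have, almost everywhere,
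\[
\|D^{-1}\nabla g_1\|\le\delta^{-1}e^{-z_1/4},\qquad\|D\nabla g_2\|\le\delta^{-1}e^{(z_1'+1)/4}.
\]
Use \eqref{HS} with $v=D^2u$ and put $y=Du$. The gradient terms and the diagonal terms coming from $\chi''$ are non-negative. Therefore
\[
\int y^\top\tilde\Gamma^{-1}y\td\mu\le\int y^\top D\nabla g_2\td\mu.
\]
By \eqref{coercive}, the $L^2(\mu)$ norm of $\max_s|y_s|$ is at most $C\delta^{-1}e^{z_1'/4}$. Hence
\[
|\Cov_\mu(g_1,g_2)|=\Bigl|\int y^\top D^{-1}\nabla g_1\td\mu\Bigr|\le C\delta^{-2}e^{-|z-z'|/4}.
\]
As $k\to\infty$, the measure $\mu$ converges in total variation to the law of $U|_P$ under $\PP_A$. By \eqref{anti}, replacing $g_1,g_2$ by indicators costs at most $C\delta$. Taking $\delta=e^{-|z-z'|/12}$, we obtain
\[
\bigl|\PP_A\{M_S\le0,M_{S'}\le0\}-\PP_A\{M_S\le0\}\,\PP_A\{M_{S'}\le0\}\bigr|\le Ce^{-|z-z'|/12}.
\]
Both terms on the left are at least $p_0^2$ by \eqref{p0}. Thus their logarithms satisfy a bound of the same form, which is iii). \qed

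\medskip
We shall use iii) in the following form. Change a bounded set in two ways, once inside the cells indexed by $J$ and once inside the cells indexed by $J'$, where $J\cap J'=\emptyset$. Then the resulting mixed second difference of $F$ is at most
\begin{equation}\label{mixed}
C\sum_{z\in J}\sum_{z'\in J'}e^{-c|z-z'|}
\end{equation}
in absolute value. To see this, empty and refill the cells one at a time and telescope.

\subsection{Proof of Theorem \ref{main}}

Lemmas \ref{cells} and \ref{rough} give the leading term of $\Lambda$ for all $d$ and $m$. Lemmas \ref{chain} and \ref{quadratic} refine it for the planar sheet. Lemma \ref{charf} allows us to invert the Laplace transform.

Let $R_z\subset Q_z$ be boxes with sides at least $1/2$, and let $u_z\in\R$. Consider a Poisson process $\Pi$ whose intensity on $R_z$ lies between $ce^{u_z}$ and $Ce^{u_z}$, and write $\Pi_z=\Pi\cap R_z$.
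\begin{itemize}
\item If $u_z>0$, put $R_z^*=R_z$, and call $z$ typical if every point of $R_z$ is within distance $e^{-u_z/(2d)}$ of $\Pi_z$.
\item If $u_z\le0$, put $R_z^*=\emptyset$, and call $z$ typical if $\Pi_z=\emptyset$.
\end{itemize}
Set $\eta=1/(12d)$.

\begin{lem}\label{cells}
We have $\pk{z\text{ is atypical}}\le Ce^{-|u_z|}$, and for every bounded $A$
\[
|F(A\cup\Pi_z)-F(A\cup R_z^*)|\le\zeta_z:=C\bigl(e^{-\eta|u_z|}+\ind(z\text{ is atypical})\bigr).
\]
Moreover, for every set $J$ of indices,
\begin{equation}\label{zeta}
\Bigl|\ln\EE\Bigl\{\exp\Bigl(\pm\sum_{z\in J}\zeta_z\Bigr)\Bigr\}\Bigr|\le C\sum_{z\in J}e^{-\eta|u_z|}.
\end{equation}
\end{lem}

\begin{proof}
The first claim is clear for $u_z\le0$. For $u_z>0$ put $r=e^{-u_z/(2d)}$, and split $R_z$ into at most $Cr^{-d}$ boxes with sides in $[r/3,r]$. The probability that $\Pi$ misses one of them is at most $Ce^{u_z/2}\exp(-ce^{u_z/2})\le Ce^{-u_z}$.

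The second claim follows from parts i) and ii) of Proposition \ref{prop}. The $\zeta_z$ are independent and uniformly bounded, with $\E{\zeta_z}\le Ce^{-\eta|u_z|}$. This gives \eqref{zeta}.
\end{proof}

Write $Q_I=\bigcup_{z\in I}Q_z$ and $I_\ell=\{z\in\Z^d:Q_z\subset G,\ \|z\|<\ell\}$.

\begin{lem}\label{rough}
The limit \eqref{theta} exists and lies in $(0,\infty)$. As $\ell\to\infty$, both $F(Q_{I_\ell})$ and $\Lambda(\ell)$ equal
\[
\frac{2^m\theta_d}{d!}\,\ell^d+O(\ell^{d-1}).
\]
\end{lem}

\begin{proof}
Order $\Z^d$ lexicographically. For a finite set $J$ of predecessors of $z$, consider the increment $F(Q_J\cup Q_z)-F(Q_J)$. By Proposition \ref{prop} iii), adding a point $y$ to $J$ changes it by at most $Ce^{-c|y-z|}$. Thus it has a finite limit $\theta_d$ as $J$ increases to the set of all predecessors. By stationarity the limit does not depend on $z$. Summing the increments over a finite set $I$ gives
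\[
\bigl|F(Q_I)-\theta_d\,\#I\bigr|\le C\sum_{x\in\Z^d}e^{-c|x|}\,\#\{z\in I:z+x\notin I\}.
\]
Suppose that $I$ has diameter $O(\ell)$ and meets each line parallel to an axis in an interval. Writing $x$ as a sum of $\|x\|$ unit steps, we see that the last cardinality is $O(\|x\|\ell^{d-1})$. Therefore $F(Q_I)=\theta_d\,\#I+O(\ell^{d-1})$.

For cubes this identifies $\theta_d$ with the limit in \eqref{theta}. For $I_\ell$ it gives the stated estimate, since $\#I_\ell=2^m\ell^d/d!+O(\ell^{d-1})$.

To see that $\theta_d>0$, add the points of $k\Z^d\cap[0,n]^d$ one at a time. By Proposition \ref{prop} iii), each point increases $F$ by at least $\ln2-C\sum_{y\ne0}e^{-ck|y|}$. This is positive for a large fixed integer $k$.

Finally, apply Lemma \ref{cells} to the cells $R_z=Q_z\subset G$ with $u_z=\ell-\|z\|$. We have $|F(\Pi)-F(Q_{I_\ell})|\le\sum_z\zeta_z$ and $\sum_ze^{-\eta|u_z|}=O(\ell^{d-1})$. The estimate for $\Lambda$ follows from \eqref{poisson} and \eqref{zeta}.
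\end{proof}

For a function $H$ of several variables, let $[H]_{ij}$ be the supremum of the absolute value of its mixed second difference in the $i$-th and $j$-th variables. The next lemma is a version of Birkhoff's contraction argument \cite{Birkhoff}.

\begin{lem}\label{chain}
Let $H(x_0,\dots,x_{n+1})$ be bounded and measurable, with $x_0,x_{n+1}\in\{0,1\}$. Suppose that $[H]_{ij}\le\beta$ for $|i-j|=1$ and $[H]_{ij}\le\alpha$ for $|i-j|\ge2$. For independent random elements $\pi_1,\dots,\pi_n$ put $Z_{ab}=\E{e^{-H(a,\pi_1,\dots,\pi_n,b)}}$. Then
\[
\Bigl|\ln\frac{Z_{00}Z_{11}}{Z_{01}Z_{10}}\Bigr|\le\beta(1-e^{-\beta})^n+4(n+2)^2\alpha.
\]
\end{lem}

\begin{proof}
Fix a reference point $x^*$, and pass from $x^*$ to $x$ by changing the coordinates from left to right. In the $j$-th increment of $H$, reset each $x_i$ with $i\le j-2$ to $x_i^*$, at a cost of at most $\alpha$ each. This gives
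\[
\Bigl|H(x)-\sum_{j=1}^{n+1}H_j(x_{j-1},x_j)\Bigr|\le(n+2)^2\alpha,
\]
where each $H_j$ is bounded and has mixed differences at most $\beta$. It remains to bound the logarithm by $\beta(1-e^{-\beta})^n$ when $H=\sum_jH_j$.

Let $K_jg(x)=\E{e^{-H_j(x,\pi_j)}g(\pi_j)}$. For positive functions $g_0,g_1$ with bounded logarithms,
\[
\ln\frac{K_jg_1(x)}{K_jg_0(x)}=\int_0^1\int\ln\frac{g_1}{g_0}\td\mu_{x,t}\td t.
\]
Here $\mu_{x,t}$ is the probability measure whose density with respect to the law of $\pi_j$ is proportional to $e^{-H_j(x,\cdot)}g_1^tg_0^{1-t}$. We have $\mu_{x,t}\ge e^{-\beta}\mu_{x',t}$ for all $x,x'$. With $\osc=\sup-\inf$, it follows that
\[
\osc\ln(K_jg_1/K_jg_0)\le(1-e^{-\beta})\osc\ln(g_1/g_0).
\]
Start from $g_b=e^{-H_{n+1}(\cdot,b)}$, for which $\osc\ln(g_1/g_0)\le\beta$, and apply $K_n,\dots,K_1$ in turn.
\end{proof}

In the rest of this subsection $d=2$, $m=0$ and $\theta=\theta_2$.

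\begin{lem}\label{quadratic}
There are $\sigma,\omega\in\R$ such that $\Lambda(\ell)=\theta\ell^2/2+\sigma\ell+\omega+o(1)$ as $\ell\to\infty$.
\end{lem}

\begin{proof}
Write $\Delta_h\Lambda(\ell)=\Lambda(\ell+h)-\Lambda(\ell)$. We first show that there are numbers $\vartheta(h,h')$ such that
\begin{equation}\label{second}
\Delta_h\Delta_{h'}\Lambda(\ell)=\vartheta(h,h')+O(\ell^{-5})
\end{equation}
uniformly for $h,h'\in[1/2,1]$.

For $a,b\in\{0,1\}$ let $G_{ab}=[-ah,\infty)\times[-bh',\infty)$. Let $\Pi$ have intensity $e^{\ell-s_1-s_2}$ on $G_{11}$. By stationarity and \eqref{poisson},
\[
e^{-\Lambda(\ell+ah+bh')}=\E{e^{-F(\Pi\cap G_{ab})}}.
\]
We use Lemma \ref{cells} with $R_z=Q_z\cap G_{11}$ and $u_z=\ell-z_1-z_2$, for $z_1,z_2\ge-1$. Each $R_z$ is either contained in $G_{ab}$ or disjoint from it. Changing $a$ affects only the column $z_1=-1$, and changing $b$ affects only the row $z_2=-1$.

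{\it Step 1: reduction to a band.} Let $\mathcal B=\{z:|u_z|\le\sqrt\ell\}$. Obtain $\tilde\Pi$ from $\Pi$ by replacing $\Pi_z$ with $R_z^*$ for all $z\notin\mathcal B$. This changes $F(\,\cdot\cap G_{ab})$ by at most $\sum_{z\notin\mathcal B}\zeta_z$, which is independent of $\tilde\Pi$. By \eqref{zeta},
\begin{equation}\label{band}
\Lambda(\ell+ah+bh')=-\ln\E{e^{-F(\tilde\Pi\cap G_{ab})}}+O(e^{-c\sqrt\ell}).
\end{equation}
Put $n=\lfloor\sqrt\ell/2\rfloor$ and split $\mathcal B$ into the blocks
\[
\mathcal B_i=\{z\in\mathcal B:(i-1)\sqrt\ell\le z_1+1<i\sqrt\ell\},\quad1\le i<n,
\]
and $\mathcal B_n=\mathcal B\setminus\bigcup_{i<n}\mathcal B_i$. Let $\pi_i=(\Pi_z)_{z\in\mathcal B_i}$. Then $F(\tilde\Pi\cap G_{ab})$ is a bounded function of $(a,\pi_1,\dots,\pi_n,b)$.

{\it Step 2: few atypical cells.} Let $k=\lceil c_0\ln\ell\rceil$, where $c_0>0$ is chosen in Step 3. Let $\Omega$ be the event that, within each block, every row and every column contains fewer than $k$ atypical cells. The $\pi_i$ remain independent given $\Omega$.

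Let $J\subset\mathcal B$ have $k$ elements. Emptying its cells decreases $F$ by an amount in $[0,Ck]$, and the resulting set is independent of those cells. Hence
\[
\E{e^{-F(\tilde\Pi\cap G_{ab})}\,\ind(\text{all }z\in J\text{ are atypical})}
\le\E{e^{-F(\tilde\Pi\cap G_{ab})}}\prod_{z\in J}Ce^{-|u_z|}.
\]
The sum of $e^{-|u_z|}$ along any row or column is bounded, and $\mathcal B$ meets $O(\ell)$ rows and columns. So the complement of $\Omega$ contributes a fraction at most $C\ell\,C^k/k!$ of the expectation in \eqref{band}. This fraction is $O(\ell^{-5})$ for every fixed $c_0>0$. Consequently
\begin{equation}\label{trunc}
\Lambda(\ell+ah+bh')=-\ln\pk\Omega-\ln\E{e^{-F(\tilde\Pi\cap G_{ab})}\,\big|\,\Omega}+O(\ell^{-5}).
\end{equation}

{\it Step 3: neighbouring variables.} We bound the mixed differences of $F(\tilde\Pi\cap G_{ab})$ on $\Omega$. Change $\pi_i$, $i<n$, to another admissible value one cell at a time. Let $\zeta_z,\zeta_z'$ correspond to the old and new contents of the cell $z$. Let $j(z)$ be the horizontal distance from $z$ to $\mathcal B_{i+1}$. By Lemma \ref{cells} and \eqref{mixed}, the mixed difference in the cell $z$ and in $\pi_{i+1}$ is at most
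\[
C\min\bigl(\zeta_z+\zeta_z',\,e^{-cj(z)}\bigr)\le C\bigl(\sqrt{\zeta_z}+\sqrt{\zeta_z'}\bigr)e^{-cj(z)/2}.
\]
On $\Omega$, the sum of $\sqrt{\zeta_z}$ over a row or a column of a block is at most $Ck$. Summing over the columns, we bound the mixed difference in $(\pi_i,\pi_{i+1})$ by $Ck$.

The same argument applies to $(a,\pi_1)$, with $z\in\mathcal B_1$ and $j(z)=z_1+1$. It applies to $(\pi_n,b)$ with $z\in\mathcal B_n$ and $j(z)=z_2+1$, summing over rows. When $j(z)=0$, only the bound from Lemma \ref{cells} is needed. Choose $c_0$ so small that all these mixed differences are at most $\beta=\frac14\ln\ell$ for large $\ell$.

{\it Step 4: the other pairs.} Take two non-neighbouring variables in the list $(a,\pi_1,\dots,\pi_n,b)$, other than $a$ and $b$ together. For large $\ell$ they affect cells at distance at least $\sqrt\ell$ from each other. By \eqref{mixed}, their mixed difference is $O(e^{-c\sqrt\ell})$.

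The mixed difference in $(a,b)$ is $\mathcal J(\tilde\Pi)$, where
\[
\mathcal J(A)=F(A\cap G_{11})-F(A\cap G_{01})-F(A\cap G_{10})+F(A\cap G_{00}).
\]
Change a bounded set $A$ in a cell $z$ with $|z|=r\ge2$. If $z_1=r$, regard $\mathcal J(A)$ as the difference of two increments in $a$. If $z_2=r$, use increments in $b$. In both cases \eqref{mixed} shows that $\mathcal J(A)$ changes by at most $Ce^{-cr}$.

Thus $\mathcal J(\bigcup_{|z|\le r}R_z)$ has a limit $\vartheta=\vartheta(h,h')$ as $r\to\infty$. Since $\tilde\Pi$ contains every $R_z$ with $|z|\le\ell/4$, we also get $\mathcal J(\tilde\Pi)=\vartheta+O(e^{-c\ell})$.

Apply Lemma \ref{chain} to $H=F(\tilde\Pi\cap G_{ab})-\vartheta ab$, with the $\pi_i$ conditioned on $\Omega$ and with $\alpha=O(e^{-c\sqrt\ell})$. Since $(1-e^{-\beta})^n\le\exp(-c\ell^{1/4})$, we obtain \eqref{second} from \eqref{trunc}.

{\it Step 5: summation.} Sum \eqref{second} over $\ell=N+ih+jh'$, $0\le i,j<N$. The left side telescopes to $\Delta_{Nh}\Delta_{Nh'}\Lambda(N)$, which is $\theta N^2hh'+O(N)$ by Lemma \ref{rough}. Hence $\vartheta(h,h')=\theta hh'$. The function $\Lambda_0(\ell)=\Lambda(\ell)-\theta\ell^2/2$ therefore satisfies $\Delta_h\Delta_{h'}\Lambda_0(\ell)=O(\ell^{-5})$.

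Every real number $\ge1/2$ is a sum of numbers from $[1/2,1]$. Summing over such steps $h'$, we see that $\Delta_h\Lambda_0(\ell)=\sigma(h)+O(\ell^{-4})$ for some $\sigma(h)$, uniformly in $h\in[1/2,1]$. As $\Lambda_0$ is locally bounded, this implies $\Lambda_0(\ell)/\ell\to\sigma(h)/h$. So $\sigma(h)=\sigma h$ for a constant $\sigma$. Summing once more shows that $\Lambda_0(\ell)-\sigma\ell$ converges to a finite limit $\omega$.
\end{proof}

Put $V=e^\ell\Upsilon$ and define the tilted probability $\td\PP^\ell=e^{\Lambda(\ell)-V}\td\PP$, with expectation $\EE^\ell$. It is the law of $U$ given that $U\le0$ on $\Pi$. Hence it is a mixture of the measures $\PP_A$ with $A$ finite, and \eqref{subg} holds for $\EE^\ell$ too.

\begin{lem}\label{charf}
For every $\tau_0\ge1$ there is $c_1>0$ such that, for all large $\ell$,
\[
|\EE^\ell\{e^{\mathrm i\tau V}\}|\le3e^{-c_1\tau^2\ell},\qquad|\tau|\le\tau_0.
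\]
\end{lem}

\begin{proof}
In this proof the constants may depend on $\tau_0$. Fix $r\in(0,1/4]$ with $4er^2\le1/\tau_0$. Fix a smooth $\phi\ge0$ which is supported in $[-r,r]^2$ and equals $1$ on $E=[-r/2,r/2]^2$. For $1\le j\le n=\lfloor\ell\rfloor-1$ put $x_j=(j,\ell-j)$ and $\phi_j=\phi(\cdot-x_j)$. The squares $x_j+[-r,r]^2$ are disjoint and lie in $G$, and on them $e^{-1}\le e^\ell w\le e$.

The Cameron--Martin inner product of $\phi_j$ and $\phi_k$ is
\[
\int\phi_j\,(1/4-\partial_1^2)(1/4-\partial_2^2)\phi_k,
\]
which vanishes for $j\ne k$. So under $\PP$ we can write $U=U^\circ+\sum_j\xi_j\phi_j$, where the $\xi_j$ are independent of each other and of $U^\circ$. They have a common non-degenerate centered normal law which does not depend on $\ell$.

Given $U^\circ$, we have $V=V_0+\sum_jv_j(\xi_j)$, where $V_0$ is constant and $v_j$ is the contribution of the $j$-th square. The function $v_j$ is non-decreasing, with values in $[0,1/\tau_0]$. Under $\PP^\ell$ the $\xi_j$ are therefore independent given $U^\circ$. Their conditional densities lie between $e^{-1}$ and $e$ times the normal density.

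Let $a_j$ be the average of $|U^\circ|$ over $x_j+E$, and call $j$ good if $a_j\le K$. For $s\in E$ and any choice of signs, \eqref{subg} gives $\EE^\ell\{\exp(\sum_j\pm U(x_j+s))\}\le e^{Cn}$. Sum over the signs and apply Jensen's inequality in $s$. This yields
\[
\EE^\ell\Bigl\{\exp\Bigl(\sum_jr^{-2}\int_{x_j+E}|U|\Bigr)\Bigr\}\le e^{Cn}.
\]
The bound on the conditional densities gives $\EE^\ell\{\exp(\sum_j|\xi_j|)\}\le e^{Cn}$. Moreover $|U^\circ|\le|U|+|\xi_j|$ on $x_j+E$. By Markov's inequality we can fix $K$ so that $\sum_ja_j\le Kn/2$ with $\PP^\ell$-probability at least $1-2e^{-n}$. On this event at least $n/2$ indices are good.

If $j$ is good, then $|U^\circ|\le2K$ on at least half of $x_j+E$. Hence $v_j(y)-v_j(y')\ge r^2/(2e)$ whenever $y>2K$ and $y'<-2K$. Let $\xi_j'$ be a conditionally independent copy of $\xi_j$. We have $|\tau(v_j(\xi_j)-v_j(\xi_j'))|\le1$, and $\cos x\le1-x^2/4$ for $|x|\le1$. Thus
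\[
\bigl|\EE^\ell\{e^{\mathrm i\tau v_j(\xi_j)}\mid U^\circ\}\bigr|^2
=\EE^\ell\bigl\{\cos\bigl(\tau(v_j(\xi_j)-v_j(\xi_j'))\bigr)\mid U^\circ\bigr\}\le1-c\tau^2.
\]
Multiplying over the good indices gives $|\EE^\ell\{e^{\mathrm i\tau V}\}|\le e^{-c\tau^2n}+2e^{-n}$, and the claim follows.
\end{proof}

We can now prove Theorem \ref{main}. For fixed $t\in\R$, Lemma \ref{quadratic} gives
\[
\ln\EE^\ell\{e^{-t(V-\theta\ell)/\sqrt\ell}\}
=\theta t\sqrt\ell+\Lambda(\ell)-\Lambda\bigl(\ell+\ln(1+t/\sqrt\ell)\bigr)\to\frac{\theta t^2}2.
\]
Hence the law of $(V-\theta\ell)/\sqrt\ell$ under $\PP^\ell$ converges to $N(0,\theta)$.

We deduce a local limit theorem by the classical Fourier argument; see \cite[Chapter 10]{Breiman}. Let $g$ be a continuous integrable function whose Fourier transform has compact support. Then
\[
\sqrt\ell\,\EE^\ell\{g(V-x)\}=\frac1{2\pi}\int\hat g(t/\sqrt\ell)\,\EE^\ell\{e^{\mathrm it(V-x)/\sqrt\ell}\}\td t.
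\]
By Lemma \ref{charf} this is bounded uniformly in $x\in\R$ and large $\ell$. If $x=\theta\ell+o(\sqrt\ell)$, it tends to $(2\pi\theta)^{-1/2}\int g$ by dominated convergence.

The indicator of a bounded interval lies between two such functions $g$ whose integrals are arbitrarily close \cite{Vaaler}. So for $x=\theta\ell+o(\sqrt\ell)$, the measures $\sqrt{2\pi\theta\ell}\,\PP^\ell\{V-x\in\cdot\}$ converge vaguely to Lebesgue measure. They also give uniformly bounded mass to all intervals of length one. It follows that
\[
\EE^\ell\{e^{V-x}\,\ind(V\le x)\}\sim(2\pi\theta\ell)^{-1/2}\int_{-\infty}^0e^v\td v=(2\pi\theta\ell)^{-1/2}.
\]

i) Choose $\ell=\ln(\theta T)=L+\ln(\theta L)$ and $x=e^\ell\ve=\theta L$. Then $x=\theta\ell+O(\ln\ell)$, and
\[
\psi(\ve)=e^{x-\Lambda(\ell)}\,\EE^\ell\{e^{V-x}\,\ind(V\le x)\}
\sim\frac{\exp(\theta L-\theta\ell^2/2-\sigma\ell-\omega)}{\sqrt{2\pi\theta L}}.
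\]
Substituting $\ell=\ln T+\ln\theta$ and $\theta L=\theta\ln T-\theta\ln L$ gives the stated formula.

ii) Take $\ell=\ln n$. By symmetry,
\[
\E{\Upsilon^n}=\E{(1-\Upsilon)^n}=e^{-\Lambda(\ell)}\,\EE^\ell\{e^V(1-V/n)^n\}.
\]
The last integrand lies in $[0,1]$. It tends to $1$ in $\PP^\ell$-probability, because $V/\ln n\to\theta$ in probability. Lemma \ref{quadratic} completes the proof. \qed

\subsection{Proof of Theorem \ref{general}}

Put $\ell_0=L+(d-1)\ln L$. By Markov's inequality,
\[
-\ln\psi(\ve)\ge\Lambda(\ell_0)-e^{\ell_0}\ve=\Lambda(\ell_0)-L^{d-1}.
\]
In the other direction, if $\ell$ is large and $U\le0$ on $Q_{I_\ell}$, then
\[
\Upsilon\le\int_{\|s\|\ge\ell-d}e^{-\|s\|}\td s\le C\ell^{d-1}e^{-\ell}.
\]
For $\ell=\ell_0+b$, with a sufficiently large constant $b$, the right side is at most $\ve$ for all small $\ve$. Thus $-\ln\psi(\ve)\le F(Q_{I_{\ell_0+b}})$. By Lemma \ref{rough}, both bounds equal $2^m\theta_d\,\ell_0^d/d!+O(L^{d-1})$. \qed

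\subsection{Proof of Theorem \ref{cond}}

The conditional probability equals $\psi(\ve(1-x/L))/\psi(\ve)$. Replacing $\ve$ by $\ve(1-x/L)$ increases both $L$ and $\ln T$ by $x/L+O(L^{-2})$. Since $\ln T\sim L$, the quantity $\frac\theta2\ln^2T$ increases by $\theta x+o(1)$. The other factors in Theorem \ref{main} i) are multiplied by $1+o(1)$, and the claim follows. \qed

\end{document}
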